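\documentclass[oneside,10pt]{amsart}

\usepackage{amssymb}
\newtheorem{Lemma}           {Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}  [Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}  [Lemma]{Example}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}
\title{Vertices, multiplicities and involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A finite group $G$ acts by conjugation on $\Omega=\{t\in G\mid t^2=1\}$.
Over an algebraically closed field $k$ of characteristic $2$, Murray showed
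that the projective components of $k\Omega$ are the irreducible modules in
the real blocks of defect zero, each occurring once. We extend this to other
vertices. A component with vertex $Q$ has multiplicity at most
$|\Omega\cap Z(Q)|$, and this is best possible for every $Q$. If the
hyperfocal subgroup of a block has no section $Q_8$, for instance if its
defect groups are abelian, we determine all components of $k\Omega$ in the
block, with their vertices and multiplicities, from the fusion system and
the extended defect group. For blocks with defect group $Q_8$ these data
do not suffice.
\end{abstract}
\maketitle

Throughout, $G$ is a finite group, $k$ is an algebraically closed field of
characteristic $2$, and $k\Omega$ is the permutation module for the
conjugation action of $G$ on $\Omega:=\{t\in G\mid t^2=1\}$. For any finite
group $H$ we write $\Omega_H$ for the corresponding subset of $H$. A component
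of a module is an indecomposable direct summand. Building on work of
G.~R.~Robinson \cite{Robinson}, J.~Murray \cite[Theorem 8]{Murray} proved that
the projective components of $k\Omega$ are the irreducible modules in the real
$2$-blocks of defect zero, and that each has multiplicity $1$.

Here we consider components with an arbitrary vertex $Q$. Theorem
\ref{T:main} bounds their multiplicities by $|\Omega_{Z(Q)}|$. It also gives
the exact multiplicities, provided that $Z(Q)$ meets the hyperfocal subgroup
of the relevant block of $C_G(Q)$ trivially. For $Q=1$ this condition is
empty, and the formula is Murray's theorem. The condition holds for all $Q$
in a block whose hyperfocal subgroup is \emph{quaternion-free}, meaning that
it has no section isomorphic to $Q_8$. For such a block we obtain the complete
decomposition, and it depends only on the fusion system and the extended defect
group. Example \ref{E:Q8} shows that this is false for the defect group $Q_8$.

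Murray found the components in blocks with cyclic or Klein-four defect groups
in \cite{MurrayCyclic}, and their vertices in blocks with dihedral defect
groups in \cite{MurraySubpairs}. For a general block, Section 3 of the latter
paper identifies the maximal vertices. The following consequence of our
theorem can be stated without further notation.

\begin{Corollary}\label{C:Brauer}
Let $B$ be a $2$-block of $G$ with an abelian defect group $D$, and let $B'$ be
its Brauer correspondent in $H=N_G(D)$. There is a bijection, preserving
vertices and multiplicities, between the isomorphism classes of components of
$k\Omega$ in $B$ and those of $k\Omega_H$ in $B'$.
\begin{proof}
Either both blocks are real or neither is. In the second case neither contains
a component. In the first case they have a maximal subpair, a fusion system and
an extended defect group in common. Now apply Theorem \ref{T:main}(iii).
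\end{proof}
\end{Corollary}

Modules are right modules. Let $a\mapsto a^o$ be the $k$-linear
anti-automorphism of $kG$ that inverts the elements of $G$. A block is
\emph{real} if it is stable under this map. Let $\Sigma=\langle\sigma\rangle$
have order $2$. Following \cite{Murray}, we make $kG$ a permutation module for
$G\wr\Sigma$ by setting $x\cdot(g,h):=g^{-1}xh$ and $x\cdot\sigma:=x^o$. We
identify $G$ with the diagonal of $G\times G$, so that $G\times\Sigma$ is the
stabilizer of $1\in G$.

We write $M(X)$ for the Brauer quotient of a module $M$ at a $2$-subgroup $X$,
and $\Br_X$ for the Brauer map. The properties of trivial source modules and
Scott modules that we use are in \cite{Broue} and \cite{NagaoTsushima}.
For subpairs and fusion systems see \cite{AKO}. In a subpair $(Q,e)$, the
second entry is a block idempotent of $kC_G(Q)$. The hyperfocal subgroup
$\hyp(\cF)$ of a fusion system $\cF$ is generated by the groups $[R,a]$, where
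$R$ is a subgroup and $a\in\Aut_\cF(R)$ has odd order. A block is nilpotent
exactly when its hyperfocal subgroup is trivial.

Let $M$ be an indecomposable trivial source $kG$-module with vertex $Q$.
We call $(Q,e)$ a \emph{vertex subpair} of $M$ if $M(Q)e\ne0$. It belongs to
the block of $M$ and is unique up to conjugacy. Put $N=N_G(Q,e)$. By
\cite{Broue} and Clifford theory, $M\mapsto M(Q)e$ is a bijection from the
modules with vertex subpair $(Q,e)$ to the projective indecomposable
$k[N/Q]$-modules on which $e$ is the identity. The multiplicity of $M$ in a
permutation module $M'$ is that of $M(Q)e$ in $M'(Q)e$. For $M'=k\Omega$ we
have $M'(Q)=k\Omega_{C_G(Q)}$.

We denote the action of $kG$ on $k\Omega$ by $*$, to distinguish it from
multiplication. Our first lemma is a form of the relation between $k\Omega$
and $kG(\Sigma)$ that is used in \cite{Murray} and \cite{MurrayCyclic}.

\begin{Lemma}\label{L:beta}
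For $x=\sum x_gg\in kG$ with $x^o=x$, put
$\beta(x):=\sum_{t\in\Omega}\sqrt{x_t}\,t\in k\Omega$.
\newline
(i) $\beta(a^oxa)=\beta(x)*a$ for all $a\in kG$.
\newline
(ii) If $I$ is an ideal of $kG$ with $I^oI=0$, then $k\Omega*I=0$.
In particular nonreal blocks annihilate $k\Omega$.
\newline
(iii) For each idempotent $j\in kG$, the map $\beta$ induces a semilinear
bijection $(j^okGj)(\Sigma)\to k\Omega*j$.
\begin{proof}
The map $\beta$ is additive and onto, with kernel $\{y+y^o\mid y\in kG\}$.
If $a=\sum a_gg$ then $a^oxa=\sum a_g^2\,g^{-1}xg+y+y^o$, where
$y=\sum_{g<h}a_ga_h\,g^{-1}xh$ for any ordering of $G$. This gives (i). Part
(ii) and the surjectivity in (iii) follow. Finally, if $y+y^o$ lies in
$j^okGj$, then it is unchanged when $y$ is replaced by $j^oyj$. This gives the
injectivity.
\end{proof}
\end{Lemma}

\begin{Lemma}\label{L:bound}
Let $Z$ be a central $2$-subgroup of a finite group $C$, and put $\bar C=C/Z$.
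Each projective indecomposable $k\bar C$-module has multiplicity at most
$|\Omega_Z|$ as a component of $k\Omega_C$.
\begin{proof}
The group $\Omega_Z$ acts freely on $\Omega_C$ by multiplication, and this
commutes with conjugation. The orbits are the nonempty fibres of
$\Omega_C\to\Omega_{\bar C}$. So a composition series of the algebra
$k\Omega_Z$ gives a filtration of $k\Omega_C$ with $|\Omega_Z|$ factors, each
isomorphic to the summand $k[\Omega_C/\Omega_Z]$ of $k\Omega_{\bar C}$.

Let $j$ be a primitive idempotent of $k\bar C$, and suppose that $jk\bar C$ has
multiplicity $m$ in $k\Omega_C$. By Lemma \ref{L:beta}(iii),
$$
m\dim(jk\bar Cj)\leq\dim(k\Omega_C*j)\leq|\Omega_Z|\dim(k\Omega_{\bar C}*j)
\leq|\Omega_Z|\dim(j^ok\bar Cj).
$$
If $\Phi$ is the ordinary character of $jk\bar C$, then
$\dim(j^ok\bar Cj)=\langle\overline\Phi,\Phi\rangle\leq
\langle\Phi,\Phi\rangle=\dim(jk\bar Cj)$. So $m\leq|\Omega_Z|$.
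\end{proof}
\end{Lemma}

Let $\cO$ be a complete discrete valuation ring of characteristic $0$ with
residue field $k$. We need the following theorem of L.~Puig
\cite[Theorem 1.8]{Puig}.

\begin{Lemma}\label{L:Puig}
Let $i\in(\cO C)^P$ be a source idempotent of a block of a finite group $C$,
with defect group $P$ and hyperfocal subgroup $H$. Then $i\cO Ci$ has a
$P$-stable unitary subalgebra $\Lambda$ such that $\Lambda\cap Pi=Hi$ and
$i\cO Ci=\bigoplus_{u\in P/H}\Lambda u$. This \emph{hyperfocal subalgebra} is
unique up to conjugation by units of $(i\cO Ci)^P$.
\end{Lemma}

\begin{Lemma}\label{L:hyperfocal}
Let $Z$ be a central $2$-subgroup of a finite group $C$. Let $kCe$ be a block
whose hyperfocal subgroup $H$ satisfies $H\ne1$ and $H\cap Z=1$. Then no
component of $k\Omega_C*e$ is a projective $k[C/Z]$-module.
\begin{proof}
By Lemma \ref{L:beta}(ii) we may assume that $e^o=e$. Take $P$, $i$ and
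$\Lambda$ as in Lemma \ref{L:Puig}. The map $a\mapsto a^o$ on $\cO C$ commutes
with conjugation by $C$. So $i^o$ is a source idempotent of the same block,
with the same fusion system on $P$, and $\Lambda^o$ is a hyperfocal subalgebra
for $i^o$. Source idempotents are conjugate under the group generated by
$N_C(P)$ and the units of $(\cO C)^P$. By uniqueness, $\Lambda^o=\Lambda^w$
for some unit $w$ of $\cO C$.

Now reduce modulo $J(\cO)$, keeping the notation, and put $A=ikCi$. The
symmetric algebra $A$ is free over $\Lambda$ on both sides. So $\Lambda$ is
self-injective, and its left and right socles are the same $P$-stable ideal
$\mathfrak s$. Thus $\mathfrak s^o=\mathfrak s^w$, and the ideal
$I:=kC\,\mathfrak s\,kC$ satisfies $I^o=I$.

Suppose that $\mathfrak s\not\subseteq J(\Lambda)$. Then $\Lambda$ has a simple
module that is projective and injective, so some block of $\Lambda$ is a matrix
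algebra. The sum of the identity elements of all such blocks is $P$-stable,
hence central in the indecomposable algebra $A$. Therefore $\Lambda$ is
semisimple, and $A$ is a summand of $\Lambda\otimes_kA$ as a
$\Lambda$-$A$-bimodule. As $\Lambda$ and $A$ are projective over $kH$ on either
side, $A$ is a projective $k[H\times H]$-module. This contradicts
$\Br_H(i)\ne0$.

So $\mathfrak s^2=0$, and
$\mathfrak s\,kC\,\mathfrak s=\mathfrak sA\mathfrak s=\sum_u\mathfrak s^2u=0$.
Hence $I^oI=0$, and $I$ annihilates $k\Omega_C$. On the other hand, let $X=Xe$
be a nonzero projective $k[C/Z]$-module. Then $Xi$ is a nonzero projective
module for $A/J(kZ)A$. This algebra is free over $\Lambda$, because $Z\leq P$
and $Z\cap H=1$. So $Xi$ is a nonzero projective $\Lambda$-module, and
$Xi\mathfrak s\ne0$. Thus $I$ does not annihilate $X$.
\end{proof}
\end{Lemma}

We next set up the local data. For $X\leq G\times\Sigma$ put $X_0:=X\cap G$.
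Call $(X,f)$ an \emph{extended subpair} if $X$ is a $2$-subgroup of
$G\times\Sigma$ with $X\ne X_0$, if $(X_0,f)$ is a subpair that is fixed by
$X$, and if $(kC_G(X_0)f)(X)\ne0$.

Let $B$ be a real block of $kG$, with maximal subpair $(D,e_D)$ and fusion
system $\cF$ on $D$. For $Q\leq D$ let $(Q,e_Q)$ be the subpair contained in
$(D,e_D)$. The next lemma is a variant of the results on real subpairs in
\cite[Section 2]{MurraySubpairs}. We prove it in the form that we need.

\begin{Lemma}\label{L:extended}
(i) There is an extended subpair $(E,e_D)$ with $E_0=D$. Fix one.
\newline
(ii) Let $(X,f)$ be an extended subpair such that $(X_0,f)$ belongs to $B$.
Then there is $g\in G$ with $(X_0,f)^g\leq(D,e_D)$ such that conjugation by $g$
on $X_0$ extends to an embedding $X\to E$ that maps $X\backslash X_0$ into
$E\backslash D$.
\newline
(iii) Each $B$-subpair with a real block idempotent is conjugate to some
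$(Q,e_Q)$, where $Q$ is fully $\cF$-normalized and $C_E(Q)\not\leq D$.
\newline
(iv) If $X\leq E$ and $X\not\leq D$, then $(X,e_{X_0})$ is an extended subpair.
\begin{proof}
Let $(Q,e)$ be a $B$-subpair whose stabilizer $N^*$ in $G\times\Sigma$ is not
contained in $G$. Put $N=N^*\cap G$, $C=C_G(Q)$ and $\Gamma=(C\times C)N^*$.
Then $kCe$ is a trivial source $k\Gamma$-module whose restriction to the normal
subgroup $C\times C$ is indecomposable. Let $V$ be a vertex. By
\cite[Lemma 5]{Murray}, $V\cap(C\times C)$ is a vertex of the block $kCe$. By
Green's indecomposability theorem, $V$ maps onto a Sylow $2$-subgroup of
$\Gamma/(C\times C)\cong N^*/C$. So $|V|$ is twice the order of a defect group
of $kNe$, and $V\not\leq G\times G$. Also $Q\leq V$, because $Q$ is normal in
$\Gamma$ and acts trivially.

The group $V$ fixes some $y\in C$. After conjugating by $(1,y^{-1})$, which
centralizes $Q$, we have $V\leq N^*$. Then $V_0$ is a defect group of $kNe$. In
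particular $V_0>Q$ unless $(Q,e)$ is maximal. Now $V/V_0$ permutes the blocks
of $(kCe)(V_0)=kC_G(V_0)\Br_{V_0}(e)$, and only the fixed blocks contribute to
$(kCe)(V)\ne0$. So there is an extended subpair $(V,f')$ with
$(Q,e)\leq(V_0,f')$.

To prove (i), start from the subpair with $Q=1$ and repeat this construction
until the subpair is maximal. Then conjugate it to $(D,e_D)$.

For (ii), apply the construction to $(X_0,f)$, starting from a vertex that
contains $X$. This embeds $X$ in $V$, by a map that is the identity on $X_0$
and sends $X\backslash X_0$ into $V\backslash V_0$. If $(X_0,f)$ is not
maximal, we finish by downward induction on $|X|$. Otherwise we may assume that
$(X_0,f)=(D,e_D)$. Comparing orders, $X$ and $E$ are both vertices. So
$X^\gamma=E$ for some $\gamma\in\Gamma$. Multiplying $\gamma$ by an element of
$E$, we can take $\gamma=(g,gy)$ with $g\in N$ and $y\in C$. Then $\gamma$ acts
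on $D$ as $g$ does.

For (iii), let $e^o=e$. Then $N^*=N\times\Sigma$, so $V$ contains an element of
$C\sigma$. Apply (ii) to $(V,f')$. Then $Q^g$ is centralized by an element of
$E\backslash D$. It is fully normalized, because $N_D(Q^g)\geq V_0^g$ and $V_0$
is a defect group of $kNe$.

For (iv), use downward induction. Let $X<E$ and $X'=N_E(X)$. Then $X'$ fixes
$e_{X_0}$, by the uniqueness of subpairs. The $kX'$-module
$kC_G(X'_0)e_{X'_0}$ is a summand of $(kC_G(X_0)e_{X_0})(X'_0)$. So
$kC_G(X_0)e_{X_0}$ has a nonzero Brauer quotient at $X'$, and hence at $X$.
\end{proof}
\end{Lemma}

We call $E$ the \emph{extended defect group} of $B$. It fixes $(D,e_D)$, so it
acts on $D$ by automorphisms of $\cF$. By (ii) it is unique up to an
isomorphism that restricts to an element of $\Aut_\cF(D)$. For the principal
block we can take $E=D\times\Sigma$. For the other real blocks $E$ is
isomorphic to the group introduced by R.~Gow \cite{Gow}; compare
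\cite[Corollary 6]{Murray} and \cite[Proposition 14]{MurrayStrong}.

Call $Q\leq D$ \emph{admissible} if it is fully $\cF$-normalized and
$C_E(Q)\not\leq D$. For an admissible $Q$ we use the notation
\begin{gather*}
e:=e_Q,\qquad C:=C_G(Q),\qquad N:=N_G(Q,e),\\
P:=C_D(Q),\qquad T:=N_D(Q),\qquad F:=C_E(Q).
\end{gather*}
Then $kCe$ has defect group $P$ and fusion system $C_\cF(Q)$, the block $kNe$
has defect group $T$, and $T/P$ is a Sylow $2$-subgroup of $N/C=\Aut_\cF(Q)$.
Write $F=P\langle c\sigma\rangle$, with $c\in C$. As $c\sigma$ fixes $e$, we
have $e^o=e$. Let $\cI$ be the set of involutions in $F\backslash P$. Each of
them centralizes $Z(Q)$. We define
$$
\cT_Q:=\text{the set of $P$-conjugacy classes of those $t\in\cI$ with }
C_P(t)=Z(Q).
$$

\emph{From here to the end of Lemma \ref{L:permutation} we assume that $Q$ is
admissible and that $kCe$ is nilpotent.}

Each element of $\Aut_\cF(Q)$ extends to an $\cF$-automorphism of $QP$. Two
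extensions differ on $P$ by an element of $\Aut_{C_\cF(Q)}(P)=\Inn(P)$. This
defines a homomorphism $\theta:\Aut_\cF(Q)\to\Out(P)$. Let $\Out(F,P)$ be the
group of automorphisms of $F$ that normalize $P$, modulo those induced by
elements of $P$. It acts on $\cT_Q$. By a \emph{lift} of $\theta$ we mean a
homomorphism $\Aut_\cF(Q)\to\Out(F,P)$ that induces $\theta$, and that is given
on $T/P$ by conjugation in $E$.

Lemma \ref{L:permutation} will show that a lift exists. The kernel of
$\Out(F,P)\to\Out(P)$ is a quotient of $Z^1(F/P,Z(P))$, so it is an abelian
$2$-group. Two lifts differ by a $1$-cocycle with values in this kernel. The
cocycle vanishes on a Sylow $2$-subgroup, so it is a coboundary, and the lifts
are conjugate. Also $Q$ centralizes $F$. Thus $\cT_Q$ is an $\Out_\cF(Q)$-set,
whose isomorphism type is determined by $\cF$ and $E$.

The unique irreducible $kCe$-module is self-dual and $N$-stable. So it has a
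unique self-dual extension $S$ to $N$, by \cite[Theorem 2]{GowMurray}. The
irreducible $kNe$-modules are the $S\otimes\rho$, where $\rho$ runs over the
irreducible modules of $N/QC=\Out_\cF(Q)$. We let $M_{Q,\rho}$ be the
indecomposable trivial source $kG$-module with vertex subpair $(Q,e)$ for which
$M_{Q,\rho}(Q)e$ is the projective cover of $S\otimes\rho$ as a
$k[N/Q]$-module.

To compute its multiplicity we use the theorem of B.~K\"ulshammer and L.~Puig
on extensions of nilpotent blocks \cite[Theorems 1.8 and 1.12]{KP}. For the
grading see also \cite[Section 3]{PuigZhou} and \cite[Section 7]{CMT}. In our
situation it reads as follows.

\begin{Lemma}\label{L:KP}
Let $i$ be a primitive idempotent of $(kCe)^T$ with $\Br_T(i)\ne0$. There is a
finite group $L$, with $T$ as a Sylow $2$-subgroup and $P$ as a normal
subgroup, and an identification $L/P=N/C$ that is the identity on $T/P$, such
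that
$$
ikNi\cong\End_k(V)\otimes k_\alpha L
$$
as $N/C$-graded interior $T$-algebras. Here $k_\alpha L$ is a twisted group
algebra, $V$ is an indecomposable endo-permutation $kT$-module with vertex $T$,
and $\End_k(V)$ lies in the identity component.
\end{Lemma}

We must choose $i$ to suit $E$. For a group $X$ with normal subgroup $P$, put
$$
\widetilde X:=\{(x,y)\in X\times X\mid Px=Py\}\rtimes\Sigma.
$$
The subgroup $\widetilde T$ of $G\wr\Sigma$ permutes $C$. Set
$R:=(c,1)N_E(Q)(c,1)^{-1}$. This group is generated by
$R_T:=\{(cuc^{-1},u)\mid u\in T\}$ and $(c^2,1)\sigma$. So it is a subgroup of
index $|P|$ in $\widetilde T$.

By Lemma \ref{L:extended}(iv), applied to $N_E(Q)$, the $kR$-summand
$c\,kC_G(T)e_T$ of $(kCe)(R_T)$ has a nonzero Brauer quotient at $R$. Write $e$
as a sum of orthogonal primitive idempotents of $(kC)^T$. Then
$kCe=\bigoplus_{i,i'}i^okCi'$, and correspondingly
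$$
c\,kC_G(T)e_T=\bigoplus\nolimits_{i,i'}\Br_T(i)^o\,c\,kC_G(T)e_T\Br_T(i').
$$
The elements of $R\backslash R_T$ interchange the terms $(i,i')$ and $(i',i)$.
So some diagonal term has a nonzero Brauer quotient at $R$. We can therefore
fix $i$ so that
\begin{equation}\label{E:i}
(i^okCi)(R)\ne0\qquad\text{and}\qquad\Br_T(i)e_T\ne0.
\end{equation}

Identify the two algebras in Lemma \ref{L:KP}, and let $j$ be a primitive
idempotent of $\End_k(V)$. Then $jkCj=kP$ and $jkNj=k_\alpha L$. As $kCe$ has
only one irreducible module, $X\mapsto Xj$ is a Morita equivalence from $kNe$
to $jkNj$. The module $Sj$ has dimension $1$. Rescale the basis elements of
$k_\alpha L$ so that they act trivially on it. This does not change the
elements of $T$, and it identifies $jkNj$ with $kL$. By the grading,
$(S\otimes\rho)j\cong\rho$. Finally, we make
$$
Y:=j^okCj
$$
a $k\widetilde L$-module by setting $y\cdot(l,m):=l^oym$ and
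$y\cdot\sigma:=y^o$, where $l$ and $m$ are regarded as elements of $jkNj$.

\begin{Lemma}\label{L:Sylow}
(i) $Q$ is normal in $L$, and $X\mapsto Xj$ is a Morita equivalence from
$k[N/Q]e$ to $k[L/Q]$.
\newline
(ii) The outer action of $L/P$ on $P$ is $\theta$.
\newline
(iii) $Y{\downarrow_{\widetilde T}}\cong k_R{\uparrow^{\widetilde T}}$.
\begin{proof}
(i) Each $u\in Q$ centralizes $\End_k(V)\subseteq kC$. So it acts on $V$ as a
scalar, which must be $1$. Hence $uj$ is the element $u$ of $L$, and the ideal
$J(kQ)kNe$ corresponds to $J(kQ)kL$. The latter is therefore a two-sided ideal,
and (i) follows.

(ii) An $\cF$-automorphism of $QP$ that normalizes $Q$ is induced by some
$n\in N$ that fixes $e_{QP}$. The Brauer quotient of $ikCni$ at
$\Delta:=\{(u,u^n)\mid u\in P\}$ is $\Br_P(i)\,kC_C(P)n\Br_P(i)$. This is not
zero, because $\Br_P(i)e_{QP}\ne0$ by \eqref{E:i}, and the block
$kC_C(P)e_{QP}$ has only one irreducible module. But
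$ikCni=\End_k(V)\otimes k[Pl]$, where $Pl$ is the coset that corresponds to
$Cn$. So $\Delta$ fixes an element of $Pl$. This element acts on $P$ as $n$
does.

(iii) Identify $V$ with $j\End_k(V)$. Let $W$ be the restriction to
$\widetilde T$ of the $k[T\wr\Sigma]$-module $V\otimes V$. The map
$y\otimes v\otimes v'\mapsto v^oyv'$ is an isomorphism of
$k\widetilde T$-modules
$$
Y\otimes W\cong i^okCi.
$$
As $k$ is a summand of $V\otimes V^*$, it is a summand of $W\otimes W^*$. As
$i^okCi$ is a summand of $kC$, it follows that $Y$ is a summand of
$kC\otimes W^*$.

The primitive idempotents $j^o$ and $j$ are conjugate in $kCe$. So $Y$ is free
of rank $1$ over $k[1\times P]$, and in particular is indecomposable. Hence
$Y{\downarrow_{\widetilde T}}$ is projective relative to the stabilizer $R'$ in
$\widetilde T$ of some element of $C$. By Green's theorem it is induced from
$R'$. But $1\times P$ acts freely on $C$, so
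$|\widetilde T:R'|\geq|P|=\dim Y$. Thus
$Y{\downarrow_{\widetilde T}}\cong k_{R'}{\uparrow^{\widetilde T}}$ and
$|R'|=|R|$. Now $i^okCi\cong Y\otimes W$ is relatively $R'$-projective. By
\eqref{E:i}, $R$ is conjugate to $R'$ in $\widetilde T$.
\end{proof}
\end{Lemma}

B.~Sambale \cite[Conjecture C]{Sambale} proposed that, in a block with one
irreducible module, the involutions in $E\backslash D$ count the composition
factors of $k\Omega$. The next lemma follows this idea, but we need the module
structure, together with the action of $N$.

\begin{Lemma}\label{L:permutation}
There is an action of $L$ on $F$ by automorphisms that extends the conjugation
actions of $L$ on $P$ and of $T$ on $F$, and for which
$k\Omega_C*j\cong k\cI$ as $kL$-modules. In particular $\theta$ has a lift.
\begin{proof}
The group $\widetilde T$ is a Sylow $2$-subgroup of $\widetilde L$. By Lemma
\ref{L:Sylow}(iii), $Y$ is an indecomposable trivial source
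$k\widetilde L$-module with vertex $R$. Its head as a $k[P\times P]$-module is
the $1$-dimensional space $\operatorname{Hom}_k(Sj^o,Sj)$. Each $l\in L$ acts
trivially on $Sj$. As $S$ is self-dual, $l^o$ acts trivially on $Sj^o$. So $Y$
has the trivial $k\widetilde L$-module as a quotient, and $Y$ is the Scott
module with vertex $R$.

We claim that $R$ lies in a subgroup $U$ of index $|P|$ in $\widetilde L$.
The group $R_P:=R\cap(P\times P)=\{(cuc^{-1},u)\mid u\in P\}$ is a vertex of
the indecomposable module $Y{\downarrow_{P\times P}}$. So
$\widetilde L=(P\times P)N_{\widetilde L}(R_P)$, by the Frattini argument. Put
$$
X:=N_{\widetilde L}(R_P)/R_P,\qquad Z:=N_{P\times P}(R_P)/R_P\cong Z(P).
$$
Then $Z$ is an abelian normal subgroup of $X$, and $R/R_P$ is a complement to
$Z$ in a Sylow $2$-subgroup. By Gasch\"utz's theorem $Z$ has a complement in
$X$. Fixing one, we identify the $Z$-classes of complements to $Z$ in any
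subgroup $X_1\geq Z$ with the elements of $H^1(X_1/Z,Z)$.

The trivial source $kX$-module $Y':=Y(R_P)$ restricts to the regular
$kZ$-module. If $X_1\geq Z$ is a $2$-subgroup, then $X_1$ permutes a basis of
$Y'$ on which $Z$ acts regularly. So the complements $K$ to $Z$ in $X_1$ with
$Y'(K)\ne0$ form a single $Z$-class, namely the point stabilizers. These
classes are compatible with conjugation in $X$ and with restriction to smaller
subgroups $X_1$. Hence the cohomology class of $R/R_P$ is stable. By the stable
element theorem \cite[XII.10.1]{CE} it is restricted from $H^1(X/Z,Z)$. So some
complement $U/R_P$ to $Z$ in $X$ contains $R/R_P$. This proves the claim.

Now $R$ is a Sylow $2$-subgroup of $U$, so the Scott module $Y$ is a summand of
$k_U{\uparrow^{\widetilde L}}$. The dimensions agree, and therefore
$Y\cong k_U{\uparrow^{\widetilde L}}$.

As $U\cap(P\times P)=R_P$, the second projection $U\cap(L\times L)\to L$ is
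injective. Comparing orders, it is an isomorphism. The normal subgroup
$U\cap(P\times P)\Sigma$ of $U$ equals $(c,1)F(c,1)^{-1}$, and we identify it
with $F$. Conjugation in $U$ now gives an action of $L$ on $F$. It extends the
actions of $L$ on $P$ and of $T$ on $F$. By Lemma \ref{L:Sylow}(ii) it yields a
lift of $\theta$.

The cosets of $U$ in $\widetilde L$ are the $U(p,1)$, with $p\in P$. Such a
coset is fixed by $\sigma$ exactly when $U$ contains
$$
t_p:=(p,1)\sigma(p,1)^{-1}=(p,p^{-1})\sigma.
$$
The $t_p$ are distinct, and they are all the involutions in
$(P\times P)\sigma$. So the fixed cosets correspond to the elements of $\cI$.
Let $l\in L$ and $(l',l)\in U$. Then $U(p,1)(l,l)=U(p',1)$, where
$(p',1)=(l',l)^{-1}(p,1)(l,l)$. As $(l,l)$ commutes with $\sigma$, we get
$t_{p'}=t_p^{(l',l)}$. Thus $Y(\Sigma)\cong k\cI$ as modules for the diagonal
copy of $L$.

By Lemma \ref{L:beta}, applied to $C$ and to $N$, there is an $L$-equivariant
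semilinear bijection $Y(\Sigma)\to k\Omega_C*j$. It takes a permutation basis
to a permutation basis, and the lemma follows.
\end{proof}
\end{Lemma}

The last ingredient concerns fusion systems alone. We use two results on a
quaternion-free $2$-group $H$. H.~N.~Ward \cite{Ward} proved that if $H$ is
nonabelian, then it has a characteristic subgroup of index $2$. By the
classification of B.~Wilkens \cite{Wilkens}, see also \cite[\S79]{BJ}, if $H$
has a section $D_8$, then it has an abelian normal subgroup $A$ such that one
of the following holds:
\begin{itemize}
\item[(a)] $H/A$ is cyclic, and its involution inverts $A$;
\item[(b)] $H/A$ is cyclic, and $A$ is elementary abelian;
\item[(c)] $H/A$ is a modular group $M_{2^n}$ with $n\geq4$, and $A$ is
elementary abelian.
\end{itemize}

\begin{Lemma}\label{L:Q8free}
Let $\cE$ be a saturated fusion system on a $2$-group, such that
$H=\hyp(\cE)$ is quaternion-free. Then no involution in $H$ is central
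in $\cE$.
\begin{proof}
Suppose that $z\in H$ is a central involution. The saturated subsystem
$O^2(\cE)$ on $H$ contains all $\cE$-automorphisms of odd order of subgroups of
$H$ \cite[Section I.7]{AKO}. Its focal subgroup is $H$, because
$[R,a]=[R,a,a]$ when $a$ has odd order. We replace $\cE$ by this subsystem.

The transfer $H\to H/H'$ of $\cE$ vanishes on the focal subgroup
\cite[Section I.8]{AKO}. It is a product of ordinary transfers to subgroups
$H_1\leq H$, each followed by a morphism of $\cE$, and $H_1=H$ in an odd number
of factors. The transfer to $H_1$ sends $z$ to $z^{|H:H_1|}$. So the product
sends $z$ to $zH'$. Hence $z\in H'$, and $H$ is nonabelian.

By Alperin's fusion theorem, and because $H'\leq\Phi(H)$, the group $H$ is
generated by subgroups $W=[R,a]$, where $R$ is centric and radical and
$a\in\Aut_\cE(R)$ has odd order. Such a $W$ has no $a$-invariant subgroup of
index $2$. So $W$ is abelian, by Ward's theorem. Then $C_W(a)=1$, and every
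cyclic characteristic subgroup of $W$ is trivial.

The groups $W$ with $R=H$ lie in a characteristic subgroup of index $2$ in $H$.
So some centric radical $R$ is proper. Choose $x\in N_H(R)\backslash R$ with
$x^2\in R$. There is $r\in R$ with $[r,x]\notin\Phi(R)$. Modulo $\Phi(R)$,
either $\langle r,x\rangle$ or $\langle r,x\rangle/\langle x^2\rangle$ is
dihedral of order $8$. So $H$ has a subgroup $A$ as in (a), (b) or (c).

In case (c), $\Phi(H/A)$ is cyclic. So each $W^4$ is cyclic, and hence trivial.
This is impossible, as $M_{2^n}$ is not generated by elements of order at most
$4$. In cases (a) and (b), if $W\not\leq A$ then $W\cap A$ is elementary
abelian. So $W^2$ is cyclic, and hence trivial. Thus the cyclic group $H/A$ is
generated by involutions, and $|H:A|=2$.

Now choose $W=[R,a]\not\leq A$ and $w\in W\backslash A$. Then
$W\cap A\leq Z(H)$. So $W\cap Z(R)$ is an $a$-invariant subgroup of index at
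most $2$ in $W$, which forces $W\leq Z(R)$. Hence $R$ lies in the abelian group
$C_H(w)=Z(H)\langle w\rangle$. Being centric, it equals this group. The map
$y\mapsto[w,y]$ is an endomorphism of $A$ with image $H'$. So $w^y=wz$ for some
$y\in A$. This $y$ induces a nontrivial automorphism of $R$ that is trivial on
$R/\langle z\rangle$. As $\Aut_\cE(R)$ fixes $z$, that automorphism lies in
$O_2(\Aut_\cE(R))$. But $R$ is abelian and radical, so $O_2(\Aut_\cE(R))=1$.
This contradiction proves the lemma.
\end{proof}
\end{Lemma}

We come to the main theorem. By Lemma \ref{L:beta}(ii), only real blocks
contain components of $k\Omega$.

\begin{Theorem}\label{T:main}
Let $B$ be a real $2$-block of $G$, with maximal subpair $(D,e_D)$, fusion
system $\cF$ and extended defect group $E$.
\newline
(i) Each component of $k\Omega$ in $B$ has a vertex subpair $(Q,e_Q)$ with $Q$
admissible. Its multiplicity in $k\Omega$ is at most $|\Omega_{Z(Q)}|$.
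\newline
(ii) Let $Q$ be admissible, and suppose that
\begin{equation}\label{E:hyp}
Z(Q)\cap\hyp(C_\cF(Q))=1.
\end{equation}
If $\cT_Q$ is empty, then no component of $k\Omega$ has vertex subpair
$(Q,e_Q)$. Otherwise $kC_G(Q)e_Q$ is nilpotent, and for each irreducible
$k\Out_\cF(Q)$-module $\rho$, the multiplicity of $M_{Q,\rho}$ in $k\Omega$
equals the multiplicity $m(Q,\rho)$ of the projective cover of $\rho$ as a
component of $k\cT_Q$.
\newline
(iii) If $\hyp(\cF)$ is quaternion-free, then \eqref{E:hyp} holds for every
admissible $Q$. So
$$
k\Omega*B\cong\bigoplus_Q\bigoplus_\rho M_{Q,\rho}^{\oplus m(Q,\rho)},
$$
where $Q$ runs over the admissible subgroups with $\cT_Q\ne\emptyset$, up to
$\cF$-conjugacy.
\begin{proof}
Let $M$ be a component of $k\Omega$ in $B$, with multiplicity $m$ and vertex
subpair $(Q,e)$, and put $C=C_G(Q)$. Then $M(Q)e$ has multiplicity $m$ in
$k\Omega_C*e$. Its restriction to $QC/Q\cong C/Z(Q)$ is a nonzero projective
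module. So $e$ is real, by Lemma \ref{L:beta}(ii), and
$m\leq|\Omega_{Z(Q)}|$, by Lemma \ref{L:bound}. Together with Lemma
\ref{L:extended}(iii), this proves (i).

For (ii), put $H=\hyp(C_\cF(Q))$, and suppose first that $H\ne1$. By Lemma
\ref{L:hyperfocal}, no component has vertex subpair $(Q,e_Q)$. Each $t\in\cI$
normalizes $H$, so $C_H(t)\ne1$. Then $C_P(t)\ne Z(Q)$, by \eqref{E:hyp}. Thus
$\cT_Q$ is empty, and (ii) holds in this case.

Now suppose that $H=1$, so that $kCe$ is nilpotent. By Lemmas \ref{L:Sylow}(i)
and \ref{L:permutation}, the multiplicity of $M_{Q,\rho}$ in $k\Omega$ is the
multiplicity in $k\cI$ of the projective cover of $\rho$ as a
$k[L/Q]$-module.

For finite groups $K\leq X$, the projective cover of an irreducible $kX$-module
$\rho$ has multiplicity $\dim(\rho K^+)$ in $k_K{\uparrow^X}$, where $K^+$ is
the sum of the elements of $K$; see \cite{RobinsonInduced}. Apply this to the
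stabilizer $K=C_L(t)/Q$ of $t\in\cI$. The kernel of the map from $K$ to
$L/QP=\Out_\cF(Q)$ is isomorphic to $C_P(t)/Z(Q)$. Its image $\bar K$ is the
stabilizer of the $P$-class of $t$. So $K^+$ acts on $\rho$ as
$|C_P(t):Z(Q)|\,\bar K^+$. This is zero unless $C_P(t)=Z(Q)$. Summing over the
$L$-orbits on $\cI$, we obtain the multiplicity of the projective cover of
$\rho$ in the $k\Out_\cF(Q)$-module $k\cT_Q$. This proves (ii).

Finally, $H\leq\hyp(\cF)$, and $Z(Q)$ is central in $C_\cF(Q)$. So (iii)
follows from Lemma \ref{L:Q8free} and parts (i) and (ii).
\end{proof}
\end{Theorem}

The subgroup $Q=1$ is admissible and satisfies \eqref{E:hyp} in every real
block. The set $\cT_1$ is a point if $D=1$, and is empty otherwise. This
recovers \cite[Theorem 8]{Murray}. The bound in (i) is attained for every
$2$-group $Q$, by the trivial module of $G=Q$.

\begin{Corollary}
Let $M$ be a component of $k\Omega$ in $B$, with vertex subpair $(Q,e_Q)$,
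where $Q$ is admissible. If $\hyp(\cF)$ is quaternion-free, then $Q$ is a
self-centralizing subgroup of $C_D(t)$, for some involution
$t\in E\backslash D$. If $B$ is any block that is not nilpotent, then
$Q\cap\hyp(\cF)\ne1$.
\begin{proof}
Whenever \eqref{E:hyp} holds, $\cT_Q$ is not empty. So $Q$ is a
self-centralizing subgroup of some $C_D(t)$, and hence contains $D\cap Z(E)$.
This gives the first statement. It also applies if $Q\cap\hyp(\cF)=1$. In that
case the normal subgroup $\hyp(\cF)$ of $E$ meets $Z(E)$ trivially, and so it
is trivial.
\end{proof}
\end{Corollary}

For abelian defect groups the answer is a permutation character of a group of
odd order.

\begin{Corollary}
Suppose that $D$ is abelian. If $E$ does not split over $D$, then
$k\Omega*B=0$. Suppose that $E=D\rtimes\langle t\rangle$. Put $Q=C_D(t)$, and
let $J$ be the centralizer of $t$ in the inertial quotient $I=\Aut_\cF(D)$.
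Then $\Out_\cF(Q)\cong J$, and
$$
k\Omega*B\cong\bigoplus_\rho M_{Q,\rho}^{\oplus m_\rho},
$$
where $m_\rho$ is the multiplicity of the irreducible $kJ$-module $\rho$ in the
permutation module on the set $H^1(\langle t\rangle,D)$. In particular every
component has vertex $C_D(t)$.
\begin{proof}
For each admissible $Q$ we have $P=T=D$ and $F=E$. All elements of
$E\backslash D$ act on $D$ in the same way. So $\cT_Q$ is nonempty exactly when
$E$ splits and $Q=C_D(t)$. In that case $C_I(Q)=1$, because $kC_G(Q)e_Q$ is
nilpotent. Then $[N_I(Q),t]\leq C_I(Q)=1$, so $\Out_\cF(Q)\cong N_I(Q)=J$.
The action of $J$ on $E$ that fixes $t$ is a lift of $\theta$. The map
$dt\mapsto d$ identifies the $J$-set $\cT_Q$ with
$\{d\in D\mid dd^t=1\}/[D,t]=H^1(\langle t\rangle,D)$. As $|J|$ is odd, each
$\rho$ is its own projective cover.
\end{proof}
\end{Corollary}

We finish by showing that the hypotheses in parts (ii) and (iii) of the theorem
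cannot be dropped.

\begin{Example}\label{E:Q8}
Let $K=SL_2(q)$, where $q=3$ or $5$, with centre $\langle z\rangle$ and Sylow
$2$-subgroup $D\cong Q_8$. Let
$A=\langle y,w\mid y^3=w^4=1,\ y^w=y^{-1}\rangle$, and let $G$ be the central
product of $K$ and $A$ in which $w^2=z$. Then
$G/\langle z\rangle\cong\bar K\times S_3$, where $\bar K$ is $A_4$ or $A_5$.
Let $B$ be the block of $G$ that dominates the product of the principal block
of $\bar K$ and the block of defect zero of $S_3$. It is real, with maximal
subpair $(D,y+y^2)$. As $w\sigma$ fixes $y$, we can take
$E=D\langle w\sigma\rangle$. The fusion system is that of $SL_2(3)$. So $\cF$
and $E$ are the same for both values of $q$.

The noncentral involutions of $G$ form a single class. It contains $xw$, where
$x\in K$ has order $4$, and $C_G(xw)=\langle x,w\rangle$. So $k\Omega*B$ is the
tensor product of the principal block part of
$k_{\langle\bar x\rangle}{\uparrow^{\bar K}}$ with the projective irreducible
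$kS_3$-module. Its components with vertex $\langle z\rangle$ are those that are
projective for $G/\langle z\rangle$. The projective cover of an irreducible
$k\bar K$-module $\rho$ has multiplicity $\dim\rho(1+\bar x)$ in
$k_{\langle\bar x\rangle}{\uparrow^{\bar K}}$. For $A_4$ this is always $0$.
For $A_5\cong SL_2(4)$ it is $0$ for the trivial module, and $1$ for each of
the two modules of dimension $2$.

Thus $k\Omega*B$ has no component with vertex $\langle z\rangle$ if $q=3$, and
has two if $q=5$. In both cases $\cT_{\langle z\rangle}$ is empty, because
$|C_D(t)|=4$ for each involution $t\in E\backslash D$.
\end{Example}

So the quaternion-free groups form the largest section-closed class of defect
groups for which $\cF$ and $E$ determine the vertices and multiplicities of the
components of $k\Omega$. At vertex subpairs where \eqref{E:hyp} fails, we have
only the bound in Theorem \ref{T:main}(i) for the multiplicities. We do not
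know whether such a vertex must contain a conjugate of $D\cap Z(E)$.

\end{document}
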